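\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,a4}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Yy}{\mathcal{Y}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\pf}[1][]{\noindent{\bf Proof#1: }}
\newcommand{\qed}{\hfill$\blacksquare$\medskip}

\begin{document}
\title{The topology of the monodromy map of\\ linear ODEs of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the set of linear equations of order $m$ with a given monodromy in the universal cover of $SL(m,\RR)$. For $m=2$ this set is empty or a Hilbert space. For $m=3,4$ it is known to be homotopy equivalent to a wedge of $\Omega\Spin_m$ with spheres. We prove that, for every $m\ge3$ and every monodromy, it is homotopy equivalent to $\Omega\Spin_m$ with an explicit list of even dimensional cells attached. This determines the integral homology of all fibers of the monodromy map and classifies them up to diffeomorphism. We also prove that the wedge decomposition fails for every $m\ge5$, whenever the list of cells is nonempty.
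\end{abstract}

{\noindent\bf Keywords:} monodromy, locally convex curves, Bruhat cells, loop spaces.

\smallskip
{\noindent\bf MSC-class:} 34A30; 53C42; 55P35; 57N65.

\section{Introduction}

Fix $m\ge3$. A potential $q=(q_0,\dots,q_{m-2})\in L^2([0,1],\RR^{m-1})$ defines the equation
\[ v^{(m)}=q_0v+q_1v'+\dots+q_{m-2}v^{(m-2)}. \tag{$*$} \]
Let $\gamma:[0,1]\to\RR^m$ be the vector solution whose Wronski matrix $\Phi=(\gamma,\gamma',\dots,\gamma^{(m-1)})$ has $\Phi(0)=I$. Lift $\Phi$ to a path $\tilde\Phi$ starting at $1$ in the universal cover $G$ of $SL(m,\RR)$. The {\it monodromy map} is $\mu(q)=\tilde\Phi(1)$.

For equations of order two, Burghelea, Saldanha and Tomei \cite{BST} proved that $\mu$ is, up to diffeomorphism, the projection of a product with Hilbert space. In higher order the fibers are neither contractible nor all alike. Our aim is to describe them for all $m$.

Write $G=\Spin_m\cdot B$, where $B$ is the connected group of upper triangular matrices. Let $Q\subset\Spin_m$ be the preimage of the diagonal matrices. It is generated by $\hat a_j=\exp(\pi\mathfrak a_j)$, where $\mathfrak a_j=e_{j+1}e_j^\top-e_je_{j+1}^\top$. We have $\hat a_j^2=-1$; consecutive generators anticommute and the others commute. The center $Z$ of $Q$ is $\{\pm1\}$ for odd $m$. For even $m$ it is $\{\pm1,\pm\zeta\}$, with $\zeta=\hat a_1\hat a_3\cdots\hat a_{m-1}$. Set $\Lambda=\sum e_{j+1}e_j^\top$, so that $\Phi(t)=\exp(t\Lambda)$ for $q=0$. The open Bruhat cells of $G$ are $B\exp(\Lambda)B\,\theta$, $\theta\in Q$. Define $\chi:G\to Q$ by
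\[ g\exp(-\epsilon\Lambda)\in B\exp(\Lambda)B\,\chi(g)\qquad\text{for all small }\epsilon>0. \]
Finally, let $h=\lfloor(m-1)/2\rfloor$. For a vector $\bb=(b_0,\dots,b_h)$ of nonnegative integers, with $b_0=0$ if $m$ is odd, set
\[ d(\bb)=(m-2)b_0+\sum_{j=1}^h(4j-2)b_j,\qquad
\theta(\bb)=\zeta^{b_0}(-1)^{b_1+2b_2+\dots+hb_h}. \]
By \cite{Bott}, $P(t)=\sum_\bb t^{d(\bb)}$ is the Poincar\'e series of the loop space $\Omega\Spin_m$, whose homology is free.

\begin{theo}\label{main}
For every $m\ge3$ and $g\in G$, the fiber $\mu^{-1}(g)$ is a Hilbert manifold. It is homotopy equivalent to a space obtained from $\Omega\Spin_m$ by attaching one cell of dimension $d(\bb)$ for each $\bb$ with $\theta(\bb)=\chi(g)$. Its integral homology is free and concentrated in even degrees, with Poincar\'e series
\[ P(t)+\sum_{\theta(\bb)=\chi(g)}t^{d(\bb)}. \]
The same holds for potentials of class $H^p$, periodic or not, for any integer $p\ge0$.
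\end{theo}

The vector $\bb=0$ contributes a contractible component. There are extra cells exactly when $\chi(g)\in Z$, and this includes the equations all of whose solutions are periodic. For odd $m$, the set of such equations has Poincar\'e series $3P(t)$. If $m=2$ and $\Omega\Spin_m$ is replaced by the empty set, the recipe gives a point or nothing, in agreement with \cite{BST}.

The fibers of $\mu$ are homotopy equivalent to spaces of locally convex curves in the sphere $S^{m-1}$. Their homotopy types were determined for $m=3$ by Saldanha \cite{S} and for $m=4$ by Alves, Goulart and Saldanha \cite{AGS}. For arbitrary $m$, Goulart and Saldanha \cite{GS2} showed that the fiber is homotopy equivalent to $\Omega\Spin_m$ when $\chi(g)\notin Z$. They conjectured that this is never so when $\chi(g)\in Z$, a case left open for $m\ge5$. Theorem \ref{main} proves this conjecture. It also answers the question in \cite[Problem 1]{SS} for the spin group: for $m\ge5$ there are exactly three diffeomorphism types of fibers if $m$ is odd, and five if $m$ is even (corollary \ref{types}).

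For $m=3,4$ the extra cells split off as spheres \cite{S,AGS}, and one would like this to hold in general. It holds for no other order.

\begin{theo}\label{notwedge}
If $m\ge5$ and $\chi(g)\in Z$, then $\mu^{-1}(g)$ is not homotopy equivalent to a wedge of $\Omega\Spin_m$ with spheres.
\end{theo}

The obstruction is a Steenrod square connecting two of the extra cells. We do not determine all the attaching maps.

We rely on the stratification by itineraries of \cite{GS1} and on the open set $\Yy\simeq\Omega\Spin_m$ of \cite{GS2}. The latter paper cancels pairs of permutations in the study of $\Yy$, and notes that its pairing does not extend to the permutations describing the complement. Our new step is a pairing of {\it words} in the remaining permutations, in which one letter may cancel against two. Only words of even dimension survive. The algebraic framework is that of discrete Morse theory \cite{Brown,Forman} and connection matrices \cite{Franzosa}.

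Section 2 passes from potentials to curves. Section 3 recalls itineraries and builds transversal discs. The pairing is defined in section 4, and theorems \ref{main} and \ref{notwedge} are proved in sections 5 and 6.

\section{Potentials and locally convex curves}

A curve $\Gamma:[0,1]\to\Spin_m$ is {\it locally convex} if $\Gamma^{-1}\Gamma'=\sum\kappa_j\mathfrak a_j$ with all $\kappa_j>0$. Let $\Ll(z)$ be the Hilbert manifold of such curves of class $H^r$ going from $1$ to $z$. Unless stated otherwise, $r$ is large. We quote two facts.

\medskip\noindent{\bf (F1)} \cite[Theorem 2]{BST0}. Let $E'\subset E$ be a bounded dense inclusion of separable Banach spaces, and $M\subset E$ a closed smooth submanifold of finite codimension. Then $M\cap E'\subset M$ is a homotopy equivalence.

\medskip
For $r=1$, the coordinates $\kappa_j-1/\kappa_j$ make $\Ll(z)$ such a submanifold of $L^2$. Thus its homotopy type does not depend on $r$ \cite[\S2.2]{GS1}.

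\medskip\noindent{\bf (F2)} \cite[\S\S3, 6]{SS}, \cite[Theorem 3]{GS0}. The map $\chi$ is constant on each coset $zB$ and restricts to a bijection of $Q$. If $\chi(z)=\chi(z')$, then $\Ll(z)\simeq\Ll(z')$. (In the notation of \cite{GS0}, $\operatorname{chop}(z)=\acute\eta\,\chi(z)$.)

\medskip
For $\theta\in Q$, put $\Ll^\theta=\Ll(z)$, where $z\in Q$ and $\chi(z)=\theta$. Let $\Ll$ be the disjoint union of the $\Ll^\theta$. The following correspondence is well known (compare \cite{S,AGS}).

\begin{prop}\label{fiber}
The map $\mu$ is a submersion, and $\mu^{-1}(g)\simeq\Ll^{\chi(g)}$ for each class of potentials in theorem \ref{main}.
\end{prop}

\pf Write $\Phi'=\Phi A$. Suppose that a traceless matrix $\xi$ is orthogonal, for the trace form, to all variations $\int\Phi\dot A\Phi^{-1}dt$. Then $Y=\Phi^{-1}\xi\Phi$ has $Y_{mi}=0$ for $i<m$. Since $Y'=YA-AY$, its rows satisfy
\[ Y_{i-1}=Y_iA-Y_i'-q_{i-1}Y_m\qquad(q_{m-1}=0). \]
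Descending induction shows that $Y$ is upper triangular with equal diagonal entries. As the trace is zero, $Y_m=0$, and then $Y=0$. So $\mu$ is a submersion, and by (F1) the class of potentials is irrelevant.

Let $g\in zB$, $z\in\Spin_m$. The $\Spin_m$ factor of $\tilde\Phi$ is a locally convex curve. Conversely, given $\Gamma$, the positive multiple $\gamma$ of $\Gamma e_1$ with Wronskian $1$ solves a unique equation $(*)$. Let $M_N\subset\mu^{-1}(g)$ consist of the potentials in $H^N_0$. Let $M_N'\subset\Ll(z)$ consist of the curves with $\kappa_j-\kappa_j^0\in H_0^N$. Here the smooth positive functions $\kappa^0_j$ agree near $0$ and $1$ with the $\kappa_j$ of the $\Spin_m$ factors of $\exp(t\Lambda)$ and $g\exp((t-1)\Lambda)$, respectively.

For some $c=c(m)$, our two constructions give maps $M_{N+c}\to M'_N$ and $M'_{N+c}\to M_N$ whose composites are inclusions. By (F1) these inclusions are homotopy equivalences, $M_N\simeq\mu^{-1}(g)$ and $M_N'\simeq\Ll(z)$. Now apply (F2). \qed

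\section{Itineraries and transversal discs}

A {\it system} is a tuple $u=(u_1,\dots,u_m)$ of sufficiently smooth functions on an interval, with nowhere vanishing Wronskian. Let $V_k$ be the span and $W_k$ the Wronskian of $u_1,\dots,u_k$. At each time there is a unique permutation $\sigma=(n_1,\dots,n_m)$ of $0,\dots,m-1$ such that, for every $k$, the orders of vanishing of the nonzero elements of $V_k$ are $n_1,\dots,n_k$. The order of vanishing of $W_k$ is
\[ \mult_k\sigma=\sum_{i\le k}(n_i-i+1). \]
The vector $\mult\sigma$ determines $\sigma$ and is monotone for the Bruhat order $\le$. A {\it letter} is a permutation other than the identity $e$.

For $\Gamma\in\Ll$, take $\gamma$ as in the last proof and let $u$ list its coordinates in reverse order. Then $W_k=\pm y_k$, where $y_k$ is the lower left $k\times k$ minor of the Wronski matrix of $\gamma$. The permutation $\sigma$ at time $t$ labels the Bruhat cell of $\Gamma(t)$, whose codimension is the number $\ell(\sigma)$ of inversions. The letters occurring in $(0,1)$ form a word $w=\sigma_1\cdots\sigma_s$, the {\it itinerary} of $\Gamma$. Juxtaposition of letters always means concatenation. Let $\Ll[w]$ be the set of curves with itinerary $w$, and put
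\[ \dim w=\sum(\ell(\sigma_i)-1),\qquad \mult w=\sum\mult\sigma_i,\qquad \hat w=\hat\sigma_1\cdots\hat\sigma_s. \]
Here $\hat\sigma\in Q$ is the element introduced in \cite{GS0}. It is computed from $\hat e=1$ by the following rule. If $\sigma'$ is obtained from $\sigma$ by exchanging entries $n_j<n_{j+1}$, then $\hat\sigma'=\hat a_j\hat\sigma$ when $\hat a_j$ commutes with $\hat\sigma$, and $\hat\sigma'=\hat\sigma$ otherwise.

A letter is {\it alternating} if consecutive entries have opposite parities, and a word is alternating if all its letters are. Let $\Yy\subset\Ll$ be the set of curves whose itinerary is not alternating, and $\Yy^\theta=\Yy\cap\Ll^\theta$.

\medskip\noindent{\bf (F3)} \cite[Theorem 2]{GS1}. The set $\Ll[w]$ is a contractible submanifold of $\Ll^{\hat w}$ of codimension $\dim w$, with a tubular neighborhood.

\medskip\noindent{\bf (F4)} \cite[Theorems 2, 3]{GS2}. The components of $\Ll$ are simply connected. The set $\Yy$ is open. The inclusion of $\Yy^\theta$ in the space of all paths in $\Spin_m$ with the same endpoints is a homotopy equivalence.

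\medskip
We also need a local form of \cite[Theorem 1]{GS1}, valid for systems of any size.

\begin{lemma}\label{novanish}
If systems without letters converge uniformly to a system $u$ on an open interval, then $u$ has no letters.
\end{lemma}

\pf Suppose $u$ has a letter at $0$, and take the largest $k$ with $W_k(0)=0$. The orders in $V_k$ are $0,\dots,k$ with some $a<k$ omitted. Take a polynomial $f$ of degree $k$ with $k$ simple real roots, translated so that $f^{(a)}(0)=0$. There are $f_\epsilon\in V_k$ with $\epsilon^{-k}f_\epsilon(\epsilon t)\to f(t)$. Thus some element of $V_k$ changes sign $k$ times, and the same holds for nearby systems. By P\'olya's theorem \cite{Polya}, this is impossible if $W_1,\dots,W_k$ have no zeros. \qed

For $q=0$ the minors are $y_k=c_kt^{k(m-k)}$, with $c_k=c_{m-k}>0$. We construct curves by prescribing their minors.

\begin{lemma}\label{glue}
Let systems with constant $W_m$ be given on finitely many disjoint intervals in $(0,1)$, each with finitely many letters. Choose functions $y_1,\dots,y_{m-1}$ which are nonzero constant multiples of the corresponding $W_k$ on subintervals containing the letters in their interiors. Require $y_k=c_kt^{k(m-k)}$ near $0$, $y_k=\pm c_k(1-t)^{k(m-k)}$ near $1$, and no further zeros. Then a unique $\Gamma\in\Ll$ has these minors and has $\gamma=\exp(t\Lambda)e_1$ near $0$. On the subintervals its flag $(V_k)$ is the given one.
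\end{lemma}

\pf Put $y_0=y_m=1$ and $f_k=(\log|y_k/y_{k-1}|)'$. Where no $y_k$ vanishes, the kernels of $L_k=(\partial-f_k)\cdots(\partial-f_1)$ form the only flag with Wronskians proportional to the $y_k$ \cite{Polya}. Near each zero such a flag is given. Hence $L_m$ extends smoothly to $[0,1]$, and the local flags of solutions agree on overlaps. The germ at $0$ fixes $\gamma$. The permutation at $1$ is $(m-1,\dots,0)$, so $\Gamma(1)\in Q$. \qed

We call this construction {\it gluing}. With cutoff functions it can be performed continuously, or smoothly, in parameters. The admissible choices of the $y_k$ form a convex set.

Let $P_k$ be the space of polynomials of degree less than $k$. For a letter $\sigma$, let $S_\sigma\cong\RR^{\ell(\sigma)}$ be the set of flags in $P_m$ given by
\[ u_i=t^{n_i}+\sum_{j>i,\ n_j<n_i}x_{ij}t^{n_j}. \]
This is a Schubert cell for the filtration by degree. The flags with permutation $\rho$ at time $s$ form a Schubert cell $C^\rho(s)$ for an opposite filtration. So $S_\sigma$ and $C^\rho(s)$ are transversal. They meet in a point if $\rho=\sigma$, and in a punctured line if $\sigma$ covers $\rho$.

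Translations and dilations of $t$ act on $S_\sigma$, the latter with positive weights $n_i-n_j$. Let $D_\sigma\subset S_\sigma$ be the set where the complex roots of $W_1\cdots W_{m-1}$ add up to zero. By homogeneity it is a linear hyperplane, invariant under dilations. It crosses each orbit of translations once, transversally.

For $w=\sigma_1\cdots\sigma_s$, let $\DD_w$ be a small ball about $0$ in $\prod D_{\sigma_i}$. Placing the systems at successive times and gluing, we get the {\it standard disc} $\DD_w\to\Ll$.

A stratum is obtained from the conditions that the $\Gamma(t_i)$ lie in given Bruhat cells by eliminating the times $t_i$. Hence a family $\Gamma_x$ is transversal to the stratum as soon as $(x,t_1,t_2,\dots)\mapsto(\Gamma_x(t_i))_i$ is transversal to the product of these cells. For standard discs this can be checked with the cells $S_\sigma$ and $C^\rho(s)$. In particular, $\DD_w$ meets $\Ll[w]$ only at its center, and does so transversally.

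\section{A pairing of alternating words}

Since $m\ge3$, alternating letters have positive dimension. Thus there are finitely many alternating words of each dimension.

The {\it level} of a letter is the largest $p$ with $n_p\ne p-1$. We identify the symmetric group on $p$ symbols with the permutations fixing all later positions. For odd $p$ with $3\le p\le m$, put $p^-=p-2$. If $m$ is even, we also allow $p=m$, with $p^-=m-1$. For a permutation $\rho=(r_1,\dots,r_{p^-})$ set
\begin{align*}
\omega_p*\rho&=(r_1+2,\dots,r_{p-2}+2,1,0,p,\dots,m-1)&&(p\text{ odd}),\\
\omega_m*\rho&=(r_1+1,\dots,r_{m-1}+1,0)&&(m\text{ even}),
\end{align*}
and $\omega_p=\omega_p*e$. This letter has level $p$. It is alternating exactly when $\rho$ is $e$ or an alternating letter. Also,
\[ \ell(\omega_p*\rho)=\ell(\omega_p)+\ell(\rho),\qquad \mult(\omega_p*\rho)=\mult\omega_p+\mult\rho. \]
The {\it block} of $\omega_p*\rho$ consists of the letters with the same entries after position $p^-$.

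Let $\sigma$ be any other alternating letter, of level $p$. If $n_p>0$, put $j=p$. If $n_p=0$, then $p$ is odd: for even $p<m$ the entries $n_p=0$ and $n_{p+1}=p$ would not alternate, and for even $p=m$ we would have $\sigma=\omega_m*\rho$. So $n_{p-1}$ is odd, and it is not $1$; in this case put $j=p-1$. In both cases the values $n_j\pm1$ occur before position $j$. Exchanging them gives another alternating letter, the {\it partner} of $\sigma$.

The block of such a $\sigma$ consists of the letters with the same entries from position $j$ on. It is a copy of the symmetric group on $j-1$ symbols with its Bruhat order, and the exchange is multiplication by a simple reflection. Of two partners, the {\it high} one covers the {\it low} one.

Order the letters totally by comparing $(\mult_{m-1},\dots,\mult_1)$ lexicographically, and call this order $\prec$. It refines the coordinatewise order of multiplicities, and blocks are intervals for it.

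For alternating words $x$ and $w=\sigma_1\cdots\sigma_s$, write $x\sqsubseteq w$ if $\hat x=\hat w$ and $x$ is a concatenation of nonempty {\it pieces} $x_1,\dots,x_s$ such that:
\begin{enumerate}
\item[(i)] $\mult x_i\le\mult\sigma_i$, and each letter of $x_i$ is $\le\sigma_i$;
\item[(ii)] if $\sigma_i=\omega_p*\rho$ with $\rho\ne e$, then $x_i$ is not the one letter word $\omega_p$.
\end{enumerate}
This is a variant of an order from \cite{GS2}. It is transitive because letters between $\omega_p$ and $\omega_p*\rho$ lie in their block. It is antisymmetric, and each word has finitely many words below it.

\begin{lemma}\label{order}
Let $w$ be alternating. Near a curve of $\Ll[w]$, every alternating itinerary is $\sqsubseteq w$.
\end{lemma}

\pf By Rolle's theorem, the number of zeros of $W_k$ near a given time, counted with multiplicity, cannot increase under small perturbations. In particular no letter appears near $0$ or $1$, where the multiplicities are fixed. Together with the closure relations of Bruhat cells, this gives (i). The pieces are nonempty by lemma \ref{novanish}.

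For (ii), suppose that systems whose only letter is $\omega_p$, at times $t_\nu$, converge to one with letter $\omega_p*\rho$. Divide their first $p^-$ functions by $(t-t_\nu)^{p-p^-}$. We get systems of size $p^-$ without letters, converging to one with permutation $\rho$. By lemma \ref{novanish}, $\rho=e$. \qed

A word is {\it critical} if it is $\omega_{p_1}\cdots\omega_{p_s}$ with $p_1\ge\dots\ge p_s$; the empty word is critical. Any other alternating word is uniquely $w=w'\sigma v$, where $v$ is its longest critical suffix. We call $\sigma v$ its {\it tail}. There are three cases.
\begin{enumerate}
\item[(a)] We have $v=\omega_pv'$, and $\sigma$ has level at most $p^-$. Call $w$ {\it low} and put $w^\sharp=w'(\omega_p*\sigma)v'$.
\item[(b)] Case (a) does not hold, and $\sigma$ has a partner. Call $w$ low or high as $\sigma$ is. If it is low, form $w^\sharp$ by replacing $\sigma$ with its partner.
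\item[(c)] Case (a) does not hold, and $\sigma=\omega_p*\rho$. Then $\omega_pv$ is critical, so $\rho\ne e$. Call $w$ {\it high}; it equals $(w'\rho\,\omega_pv)^\sharp$.
\end{enumerate}
Thus $w\mapsto w^\sharp$ is a bijection from low words to high words, raising the dimension by one. Whether a word is low or high depends only on its tail.

For low words, write $x\prec w$ if the tail of $x$ is smaller than that of $w$, reading both from the right and comparing letters by $\prec$. If the tails are equal, write $x\prec w$ if $x$ has more letters than $w$, or as many letters and $\mult x<\mult w$. This is a strict partial order.

\begin{prop}\label{triangular}
If $x\ne w$ are low and $x\sqsubseteq w^\sharp$, then $x\prec w$.
\end{prop}

\pf Write $w^\sharp=w'\sigma v$, with tail $\sigma v$. Since $x$ is low, it does not end in $\sigma v$. So the last letter $\sigma_0$ of $w^\sharp$ whose piece is not $\sigma_0$ itself lies in $\sigma v$. Let $\rho$ be the last letter of that piece. By (i), $\rho<\sigma_0$. The letters of $x$ after $\rho$ form a critical word, so $\rho$ belongs to the tail of $x$.

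If $\sigma_0$ lies in $v$, then $x$ has the smaller tail, because the tail of $w$ also ends in $v$. Assume then that $\sigma_0=\sigma$. The letter of $w$ just before $v$ is in the block of $\sigma$. If $\rho$ is outside this block, it precedes the whole block, and again $x$ has the smaller tail. So assume that $\rho$ is in the block.

Suppose first that $\sigma$ has a partner $\sigma^\flat$, so that $w=w'\sigma^\flat v$. The tail of $x$ is $\rho v$, and $\rho$ is low. The lifting property of the Bruhat order \cite[Proposition 2.2.7]{BB} gives $\rho\le\sigma^\flat$.

Suppose next that $\sigma=\omega_p*\rho'$, so that $w=w'\rho'\omega_pv$. Then $\rho=\omega_p$, since otherwise $x$ would be high. By (i) and (ii), the piece is $x''\omega_p$ with $x''$ nonempty and $\mult x''\le\mult\rho'$. The last letter of $x''$ belongs to the tail of $x$ and is $\preceq\rho'$.

In both cases the tail of $x$ is at most that of $w$. If the tails are equal, the part of $x$ before the tail contains the pieces of all the letters of $w'$. Then $x$ has more letters than $w$, or else as many letters and, since $x\ne w$, a smaller multiplicity. \qed

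\section{The homology of the fibers}

An {\it ideal} is a set $I$ of alternating words closed under going down in $\sqsubseteq$. By lemma \ref{order}, the set $U_I=\Yy\cup\bigcup_{w\in I}\Ll[w]$ is open. If $w$ is maximal in $I$, then (F3) and the Thom isomorphism show that $H_*(U_I,U_{I\setminus w})$ is $\ZZ$, in degree $\dim w$. Any small transversal disc is a generator.

\begin{lemma}\label{complex}
There is a chain complex $C$ with the alternating words as basis, graded by $\dim$, in which $\partial w$ is a combination of words $\sqsubset w$. There is a chain map from $C$ to the singular chains of $(\Ll,\Yy)$ inducing isomorphisms $H_*(C_I/C_J)\cong H_*(U_I,U_J)$ for all ideals $J\subset I$, where $C_I$ is the span of $I$.
\end{lemma}

\pf We define $\partial w$ and the image $\phi(w)$ by induction on $\sqsubseteq$. Let $I$ be the ideal generated by $w$ and $J=I\setminus w$. The five lemma, applied one word at a time, shows that $\phi$ induces $H_*(C_J)\cong H_*(U_J,\Yy)$. Choose a chain $c$ representing a generator of $H_{\dim w}(U_I,U_J)$. Modulo $\Yy$ we have $\partial c=\phi(z)+\partial c'$, with $z$ a cycle of $C_J$ and $c'$ a chain in $U_J$. Put $\partial w=z$ and $\phi(w)=c-c'$. The claim follows for finite ideals by the five lemma, and in general by direct limits. \qed

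\begin{prop}\label{incidence}
Let $x$ be obtained from an alternating word $w$ by replacing one letter $\sigma$ with either
\begin{enumerate}
\item[(I)] a letter $\sigma'$ covered by $\sigma$, obtained by exchanging two values $a\pm1$; or
\item[(II)] the two letters $\rho\,\omega_p$, where $\sigma=\omega_p*\rho$ and $\rho\ne e$.
\end{enumerate}
Then $x\sqsubset w$, and the coefficient of $x$ in $\partial w$ is $\pm1$.
\end{prop}

\pf We claim that the points of $\DD_w$ with itinerary $x$ lie on a single orbit of dilations, fill out its part in $\DD_w$, and are points of transversality to $\Ll[x]$. In case (I) the number of letters is preserved, and in case (II) the total multiplicity is. Either way, the other letters of $w$ must remain unchanged, so their coordinates vanish. It therefore suffices to study $S_\sigma$ modulo translations.

(I) Let $n_i=a+1$ and $n_j=a-1$, with $i<j$. Since $\sigma$ covers $\sigma'$, the value $a$ does not occur between these positions. The punctured line $S_\sigma\cap C^{\sigma'}(0)$ is given by $u_i=t^{a+1}+st^{a-1}$, $s\ne0$, the other $u_l$ being monomials. For $i\le k<j$,
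\[ W_k=t^{\mult_k\sigma'}(A_kt^2+A_k's), \]
where $A_k$ and $A'_k$ are the Vandermonde determinants of the first $k$ entries of $\sigma$ and $\sigma'$. The other Wronskians are monomials. The ratio $A_k/A_k'$ is negative exactly when $a$ occurs before position $i$, so its sign does not depend on $k$. Hence for exactly one sign of $s$ there are no further letters.

(II) Put $\delta=p-p^-$ and fix $s>0$. We intersect $S_\sigma$, $C^{\omega_p}(0)$ and $C^\rho(-s)$. Project to the manifold of partial flags $(V_k)_{k\ge p^-}$. The first two cells project to opposite Schubert cells. These meet transversally at one point, where $V_{p^-}=t^\delta P_{p^-}$. The cell $C^{\omega_p}(0)$ is open in the preimage of its image. The cell $C^\rho(-s)$ fibers over an open set containing that point.

The fiber over the point is the flag manifold of $t^\delta P_{p^-}$. In it, $S_\sigma$ and $C^\rho(-s)$ cut out opposite Schubert cells, both labeled $\rho$. So the three cells meet transversally in the single flag with $u_i=t^\delta(t+s)^{r_i}$ for $i\le p^-$. Its itinerary is $\rho\,\omega_p$. Letting $s$ vary proves the claim.

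Lemma \ref{order} now gives $x\sqsubset w$. No word lies strictly between them. In case (I), compare letter by letter. In case (II), an intermediate word has the same total multiplicity as both, and as many letters as one of them, so it equals that one.

Thus, if $I$ is the ideal generated by $w$, then $J=I\setminus\{x,w\}$ is an ideal. Let $R\subset\DD_w$ be the closure of the orbit found above. Consider the map of triples
\[ (\DD_w,\DD_w\setminus0,\DD_w\setminus R)\longrightarrow(U_I,U_{I\setminus w},U_J). \]
By transversality it induces isomorphisms on the homology of both consecutive pairs. Hence $H_*(U_I,U_J)\cong H_*(\DD_w,\DD_w\setminus R)$. This vanishes, since $\DD_w\setminus R$ deforms to a sphere minus a point. So the two term complex $C_I/C_J$ is acyclic. \qed

\begin{prop}\label{homology}
The group $H_*(\Ll^\theta,\Yy^\theta)$ is free, with a basis indexed by the critical words $w$ with $\hat w=\theta$, in degrees $\dim w$. If an ideal $I$ is closed under the pairing in both directions, then $H_*(C_I)$ and $H_*(C/C_I)$ are likewise free on the critical words inside and outside $I$.
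\end{prop}

\pf Consider the finite square matrix of coefficients of $x$ in $\partial w^\sharp$, for low words $x,w$ of a fixed dimension. By propositions \ref{triangular} and \ref{incidence}, it is triangular with diagonal entries $\pm1$. Hence the critical words, the words $w^\sharp$ and their boundaries $\partial w^\sharp$ form a basis of $C$. The last two families span an acyclic subcomplex, and the quotient is free on the critical words.

We have $\dim\omega_{2j+1}=4j-2$ and, for even $m$, $\dim\omega_m=m-2$. So the quotient lies in even degrees and has zero differential. The construction respects $\hat w$, and it applies equally to $C_I$ and $C/C_I$. \qed

\pf[ of theorem \ref{main}] By proposition \ref{fiber}, it suffices to study $\Ll^\theta$ with $\theta=\chi(g)$.

We first compute $\hat\omega_p$. Start from $e$ and move the entry $0$ to position $p$ by adjacent exchanges. By the rule of section 3, the odd steps multiply by $\hat a_1,\hat a_3,\dots$ and the even steps do nothing. For even $p=m$ this gives $\hat\omega_m=\zeta$. For $p=2j+1$ it gives $\hat a_1\hat a_3\cdots\hat a_{2j-1}$, and we must still move the entry $1$ to position $p-1$. That multiplies by the same $j$ generators again, so $\hat\omega_{2j+1}=(-1)^j$. Hence the critical word
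\[ \omega_m^{b_0}\,\omega_{2h+1}^{b_h}\cdots\omega_5^{b_2}\,\omega_3^{b_1} \]
has dimension $d(\bb)$ and $\hat w=\theta(\bb)$.

The stratum of the empty word is open, closed and contractible, and accounts for $\bb=0$. Let $X$ be its complement in $\Ll^\theta$. Then $H_0(X,\Yy^\theta)=0$, and by (F4) both $X$ and $\Yy^\theta\simeq\Omega\Spin_m$ are simply connected. Their relative homology is free. By the relative Hurewicz theorem we can attach cells to $\Yy^\theta$, in increasing dimension and one for each basis element, to obtain a homology equivalence with $X$. By Whitehead's theorem it is a homotopy equivalence. All the homology involved lies in even degrees, which gives the Poincar\'e series. \qed

\begin{coro}\label{types}
For $m\ge5$, two fibers $\mu^{-1}(g)$ and $\mu^{-1}(g')$ are diffeomorphic if and only if $\chi(g)=\chi(g')$, or both $\chi(g)$ and $\chi(g')$ lie outside $Z$.
\end{coro}

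\pf For $\chi(g)=1,-1,\zeta,-\zeta$, the lowest extra cell has dimension $0,2,m-2,m$, respectively. Outside $Z$ there is none. So the Betti numbers distinguish these cases. Conversely, homotopy equivalent Hilbert manifolds are diffeomorphic \cite{BK,EE}. \qed

\section{A nontrivial Steenrod square}

In this section $m\ge5$ and coefficients are taken mod $2$. The critical words with $\hat w=1$ and dimension less than $8$ are the empty word, $\omega_3\omega_3$ and $\omega_5$. Thus $H^4(\Ll^1,\Yy^1)$ and $H^6(\Ll^1,\Yy^1)$ are one dimensional. We first treat a convenient order.

\begin{prop}\label{seven}
For $m=7$, the operation $\Sq^2:H^4(\Ll^1,\Yy^1)\to H^6(\Ll^1,\Yy^1)$ is nonzero.
\end{prop}

\pf Here a letter is alternating if and only if all its multiplicities are even. Let $\lambda_i$ be the letter with pattern $(2,1,0)$ in positions $i,i+1,i+2$, fixing the others; thus $\lambda_1=\omega_3$. Let $\nu_i$ similarly have pattern $(2,3,0,1)$ in positions $i,\dots,i+3$.

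The words $\lambda_i\lambda_j$ are minimal for $\sqsubseteq$, so they are cycles, represented by transversal discs. The only words of dimension $4$ below $\nu_i\lambda_j$ are $\lambda_i\lambda_j$ and $\lambda_{i+1}\lambda_j$. By proposition \ref{incidence}, their sum is $\partial(\nu_i\lambda_j)$. The second letter can be changed in the same way. Hence every $\lambda_i\lambda_j$ is homologous to the critical word $\omega_3\omega_3$, and generates $H_4(\Ll^1,\Yy^1)$.

For $\xi=(\alpha,\beta)\in\RR^2$ put
\[ f^\xi_\pm=t^2-\beta^2\pm(\alpha-2\beta t). \]
The system $(f_+^\xi,\,t+\beta,\,1)$ has $W_1=f_+^\xi$ and $W_2=-f_-^\xi$. Accordingly, $\xi$ parametrizes $D_{\lambda_i}$, with $W_i,W_{i+1}$ proportional to $f_+^\xi,f_-^\xi$ and the other Wronskians constant. If both polynomials are nonnegative, then $\xi=0$. So for $\xi\ne0$ one of them has a simple zero.

Glue two families with small parameters $(\xi,\xi')\in\RR^4$. In the first, $(y_1,\dots,y_6)$ is
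\[ (1,1,f_+^\xi,f_-^\xi,1,1)\quad\text{and then}\quad(1,1,f_+^{\xi'},f_-^{\xi'},1,1) \]
on two successive intervals. In the second it is
\[ (f_+^\xi,f_-^\xi,1,1,f_-^{\xi'},f_+^{\xi'}) \]
on one interval. This comes from the Schubert cell $S_{(2,1,0,3,6,5,4)}=S_{\lambda_1}\times S_{\lambda_5}$. Both families lie in $\Yy$ except at the center. The first is a standard disc for $\lambda_3\lambda_3$. Translating the two factors of the second apart in time deforms it, as a map of pairs, to a disc transversal to $\Ll[\lambda_1\lambda_5]$. So both generate $H_4(\Ll^1,\Yy^1)$.

Let $\tau$ be Arnold duality \cite[\S5]{SS}, the involution of $\Ll$ given by $\kappa_j\leftrightarrow\kappa_{m-j}$. It is induced by the automorphism $\Phi\mapsto J(\Phi^\top)^{-1}J^{-1}$, where $J$ is antidiagonal with alternating entries $\pm1$. This automorphism preserves $B$ and fixes $\exp(t\Lambda)$. By Jacobi's identity for complementary minors, it exchanges $y_k$ and $y_{m-k}$. Thus $\tau$ preserves $\Yy$. If the same cutoffs are used for all $k$, our two families are equivariant for the actions
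\[ (\xi,\xi')\mapsto(-\xi,-\xi')\qquad\text{and}\qquad(\xi,\xi')\mapsto(\xi',\xi), \]
respectively. As their centers are fixed, $\tau$ preserves $\Ll^1$.

Let $X$ be $\Ll^1$ without the stratum of the empty word. The cohomology of $(X,\Yy^1)$ vanishes below degree $4$ and in degree $5$. Write $H^*(B\ZZ_2)=\ZZ_2[\iota]$. By the spectral sequence of the Borel construction, the generator $c$ of $H^4(X,\Yy^1)$ has an equivariant lift $\tilde c$. Moreover, an equivariant class of degree $6$ with zero image in ordinary cohomology is a multiple of $\iota^2\tilde c$. So if $\Sq^2c=0$, then $\Sq^2\tilde c=\varepsilon\iota^2\tilde c$ for some $\varepsilon\in\ZZ_2$.

On each of our two discs, $\tilde c$ pulls back to the equivariant Thom class. On that class $\Sq^2$ is multiplication by $w_2=\binom n2\iota^2$, where $n$ is the dimension of the $(-1)$-eigenspace. The first disc has $n=4$, so $\varepsilon=0$. The second has $n=2$, so $\varepsilon=1$. This contradiction proves the claim. \qed

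To reach other orders and monodromies we use two maps built by gluing. In each, we first discard end intervals free of letters, choosing their length continuously by a partition of unity. Finitely many derivatives are lost, so we take $r$ larger in the source.

\begin{prop}\label{allm}
Proposition \ref{seven} holds for every $m\ge5$.
\end{prop}

\pf Denote by $(\Ll_5,\Yy_5)$ the pair of order $5$, and let $m>5$. Extend the system of a curve in $\Ll_5$ by solving $W_6=\dots=W_m=1$ successively, and glue. This gives a map $(\Ll_5,\Yy_5)\to(\Ll,\Yy)$ which preserves itineraries. It takes each standard disc to a family glued from the same Schubert cells.

Let $I$ be the ideal of alternating words whose letters have level at most $5$. By the five lemma and induction on ideals, the map induces $H_*(\Ll_5,\Yy_5)\cong H_*(U_I,\Yy)$. The ideal $I$ is closed under the pairing. Critical words outside $I$ with $\hat w=1$ have dimension at least $8$. By proposition \ref{homology}, the map from $(\Ll_5^1,\Yy_5^1)$ to $(\Ll^1,\Yy^1)$ is therefore an isomorphism on cohomology in degrees $4$ and $6$. By naturality of $\Sq^2$, the claim passes from order $7$ to order $5$, and from there to every order. \qed

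\pf[ of theorem \ref{notwedge}] Placing two curves one after the other and gluing gives a map $\Ll\times\Ll\to\Ll$ which concatenates itineraries. It defines a product on $H_*(\Ll,\Yy)$. Let $a_4,a_6$ generate $H_4(\Ll^1,\Yy^1)$ and $H_6(\Ll^1,\Yy^1)$. Thus $a_4$ is the class of the standard disc of $\omega_3\omega_3$.

The alternating words ending in $\omega_3\omega_3$ form an ideal $I$, closed under the pairing. As in the previous proof, right multiplication by $a_4$ maps $H_*(\Ll,\Yy)$ isomorphically onto $H_{*+4}(U_I,\Yy)$. By proposition \ref{homology}, this group injects into $H_{*+4}(\Ll,\Yy)$.

For $\theta\in Z$, take a nonzero class $c$ of lowest degree in $H_*(\Ll^\theta,\Yy^\theta)$. Let $\Sq^2_*$ be the transpose of $\Sq^2$. Odd degrees vanish and $\Sq_*^2c=0$. So the Cartan formula and proposition \ref{allm} give
\[ \Sq^2_*(c\cdot a_6)=c\cdot a_4\ne0. \]
By (F4), $\Yy^\theta$ is a homotopy retract of $\Ll^\theta$. Hence
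\[ H^*(\Ll^\theta)\cong H^*(\Omega\Spin_m)\oplus H^*(\Ll^\theta,\Yy^\theta) \]
as modules over the Steenrod algebra. In some degree, therefore, $\Sq^2$ has larger rank on $\Ll^\theta$ than on $\Omega\Spin_m$. For a wedge of $\Omega\Spin_m$ with spheres, these ranks are equal. \qed

\begin{thebibliography}{99}
\bibitem{AGS} E. Alves, V. Goulart and N. C. Saldanha, {\it Homotopy type of spaces of locally convex curves in the sphere $S^3$}, arXiv:2205.10928.
\bibitem{BB} A. Bj\"orner and F. Brenti, {\it Combinatorics of Coxeter groups}, Springer, 2005.
\bibitem{Bott} R. Bott, {\it An application of the Morse theory to the topology of Lie groups}, Bull. Soc. Math. France 84 (1956).
\bibitem{Brown} K. S. Brown, {\it The geometry of rewriting systems: a proof of the Anick--Groves--Squier theorem}, MSRI Publ. 23, Springer, 1992.
\bibitem{BK} D. Burghelea and N. Kuiper, {\it Hilbert manifolds}, Ann. of Math. 90 (1969).
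\bibitem{BST0} D. Burghelea, N. C. Saldanha and C. Tomei, {\it Results on infinite dimensional topology and applications to the structure of the critical set of nonlinear Sturm--Liouville operators}, J. Differential Equations 188 (2003).
\bibitem{BST} D. Burghelea, N. C. Saldanha and C. Tomei, {\it The topology of the monodromy map of the second order ODE}, arXiv:math/0507120.
\bibitem{EE} J. Eells and K. D. Elworthy, {\it Open embeddings of certain Banach manifolds}, Ann. of Math. 91 (1970).
\bibitem{Forman} R. Forman, {\it Morse theory for cell complexes}, Adv. Math. 134 (1998).
\bibitem{Franzosa} R. Franzosa, {\it The connection matrix theory for Morse decompositions}, Trans. Amer. Math. Soc. 311 (1989).
\bibitem{GS0} V. Goulart and N. C. Saldanha, {\it Locally convex curves and the Bruhat stratification of the spin group}, arXiv:1904.04799.
\bibitem{GS1} V. Goulart and N. C. Saldanha, {\it Stratification of spaces of locally convex curves by itineraries}, arXiv:1907.01659.
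\bibitem{GS2} V. Goulart and N. C. Saldanha, {\it A CW complex homotopy equivalent to spaces of locally convex curves}, arXiv:2112.14539.
\bibitem{Polya} G. P\'olya, {\it On the mean-value theorem corresponding to a given linear homogeneous differential equation}, Trans. Amer. Math. Soc. 24 (1922).
\bibitem{S} N. C. Saldanha, {\it The homotopy type of spaces of locally convex curves in the sphere}, Geom. Topol. 19 (2015), 1155--1203.
\bibitem{SS} N. C. Saldanha and B. Shapiro, {\it Spaces of locally convex curves in $S^n$ and combinatorics of the group $B^+_{n+1}$}, J. Singul. 4 (2012), 1--22.
\end{thebibliography}

\end{document}
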